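# Survival of cosmologically coupled black holes from the inflationary epoch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which cosmologically coupled black holes present during inflation survive until today, and with what masses. A recent numerical study found a narrow window of initial masses and a maximum present mass of $1.043\times10^{-3}M_\odot$. We show that this value is fixed by the first zero of the Bessel function $J_0$, and that it is a runaway threshold rather than a maximum. Requiring an untrapped region around the black hole gives a sharp maximum, $6.7\times10^{-6}M_\odot$ on the same background. We then let the coupling act on the instantaneous mass and solve the evolution exactly, for any inflationary history. The survival window has relative width proportional to $e^{-3N}$, where $N$ is the number of remaining e-folds. Treating Hawking emission as a jump process, we prove that no tuning can keep a black hole inside this window. For a coupling $M\propto a^k$ and any initial mass above the Planck mass, the probability of ending inflation with a nonzero mass below a fixed value is at most a constant times $e^{-3kN}$, and the exponent is optimal. For long inflation, the survivors with $k=1$ have the present-day cumulative mass distribution $[M/(M+M_c)]^3$, independently of their initial mass.

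## 1 Introduction

A black hole in an expanding universe is not an isolated system, and its mass need not be constant. Exact solutions describing this situation go back to McVittie [1]. In the generalization found by Faraoni and Jacques [2], the gravitational mass can follow the scale factor [3]. Such a coupling matters most during inflation, when black holes may be nucleated [4] or inherited from an earlier phase [5].

Ertola Urtubey and Pérez [6] followed these objects numerically from the onset of Starobinsky inflation, including Hawking evaporation and radiation accretion. They found that runaway growth is avoided if the mass at the end of inflation is at most $1062.35$ g. For the corresponding mass parameter they obtained initial masses between $5.52204\times10^{-3}$ g and $5.52687\times10^{-3}$ g, and a maximum present mass of $1.043\times10^{-3}M_\odot$.

Parts of the problem have been treated elsewhere. Coupling and evaporation were combined in Refs. [7, 8], and Calzà et al. [9] solved their joint mean evolution at late times. The runaway threshold of uncoupled black holes [10] was recently refined in Refs. [11–13]. Fluctuations of the black hole mass have been studied without cosmological coupling [14, 15], and conditioning on survival near an unstable point is familiar in statistical physics [16]. It is also known that evaporation gives an extended mass function a low-mass tail $dn/dM\propto M^2$ [17].

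Our aim is to replace the numerical window of Ref. [6] by exact results. We obtain the runaway threshold in closed form, a present-day mass limit about 156 times smaller, and the exact window of initial masses. Our main result goes beyond the mean evolution: it gives the probability of survival and the mass distribution of the survivors when quanta are emitted one at a time. All numbers below are evaluations of analytic formulas.

We begin with the geometry and the mass equation. We set $G=c=\hbar=1$ and restore units in numerical values.

## 2 Cosmological coupling with a varying mass function

The generalized McVittie line element is [2]

$$
ds^2=-\alpha^2dt^2+a^2\psi^4\,(dr^2+r^2d\Omega^2),\qquad \psi=1+\frac{m(t)}{2r},\qquad \alpha=\frac{1-m(t)/2r}{\psi}. \tag{1}
$$

For any function $m(t)$, the Weyl part of the Misner–Sharp–Hernandez mass is $M=am$ [3]. With $H=\dot a/a$, it follows that

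$$
\dot M=HM+a\dot m. \tag{2}
$$

The first term is the cosmological coupling. To the second we assign the evaporation [18] and accretion [10] rates used in Ref. [6]:

$$
\dot M=HM-\frac{A}{M^2}+4\kappa H^2M^2 . \tag{3}
$$

The last term acts only in the radiation era. The Zel'dovich–Novikov rate corresponds to $\kappa=81/32$, which we use in numerical values. A perfect radiation fluid gives $\kappa=3\sqrt3$ [13]. We take $A$ constant, as Ref. [6] does below $10^{15}$ g.

The equation integrated in Ref. [6] is instead

$$
\dot M=m_0\dot a-\frac{A}{M^2}+4\kappa H^2M^2 , \tag{4}
$$

with $m_0$ constant. The two equations agree only when $M=m_0a$, and the difference is large. The limiting solution of Ref. [6] has $m_0=2.07\times10^{30}$ g, but it starts with $M/a=1.4\times10^{55}$ g. Its initial coupling term is therefore almost 25 orders of magnitude below $HM$.

We treat Eq. (4) in Secs. 4.1 and 4.3. Otherwise we use Eq. (3), whose coupling term is the one in Eq. (2) and in Ref. [9].

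## 3 The inflationary background

Let the black hole have mass $M_i$ at a time $t_i$ during inflation. Inflation ends at $t_f$, after $N=\ln(a_f/a_i)$ further e-folds. The radiation era, in which $a^2H$ is constant, lasts from $t_r\ge t_f$ to $t_{rm}$. Today $a(t_0)=1$. The expansion history is otherwise arbitrary.

For numerical values we use the background of Ref. [6], which we call the benchmark. It has

$$
a\propto\left(1-\frac{\mu t}{280}\right)e^{\mu t/2}\quad(0\le t\le t_f),\qquad a\propto t^{1/2}\quad (t_f=t_r\le t\le t_{rm}), \tag{5}
$$

with $\mu t_f=140$. Its parameters are listed in Table 1. The Hubble rate drops by a factor of 138 at $t_f$. We write $H_f$ and $\dot a_f$ for the values just before the drop, so that $\dot a_r=\dot a_f/138$.

| Quantity | Value |
|---|---|
| $\mu$ | $1.51927\times10^{37}\ \mathrm{s^{-1}}$ |
| $t_f$ | $9.21497\times10^{-36}$ s |
| $t_{rm}$ | $1.47321\times10^{12}$ s |
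| $a_f$ | $5.1235\times10^{-28}$ |
| $H(0)$ | $7.542\times10^{36}\ \mathrm{s^{-1}}$ |
| $H_f$ | $7.488\times10^{36}\ \mathrm{s^{-1}}$ ($4.04\times10^{-7}$ in Planck units) |
| $N$ for $t_i=0$ | $70-\ln2\simeq69.3$ |
| $A$ | $7.8\times10^{27}\ \mathrm{g^3\,s^{-1}}$ ($0.0408$ in Planck units) |

*Table 1. Benchmark parameters. Ref. [6] prints the exponent of $\mu$ as $-37$; continuity of its scale factor requires $+37$.*

### 3.1 Black hole size: Comparison with the cosmological apparent horizon

Ref. [6] compares the black hole with the particle horizon. During inflation that horizon becomes exponentially larger than the Hubble radius, so the comparison is weak. We require instead that the black hole be surrounded by an untrapped region, that is, that it fit inside a cosmological apparent horizon.

The areal radius is $R=ar\psi^2=2M/(1-\alpha^2)$, and the exterior corresponds to $0<\alpha<1$. Differentiating gives $\partial_rR=a\psi^2\alpha$ and $\partial_tR=R\,[H+(1-\alpha)\dot m/m]$. Hence

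$$
\nabla_\nu R\,\nabla^\nu R=\alpha^2-\frac{R^2}{\alpha^2}\left[H+(1-\alpha)\frac{\dot m}{m}\right]^2 .
$$

An untrapped sphere exists if and only if, for some $\alpha\in(0,1)$,

$$
2\,\bigl|HM+(1-\alpha)\,a\dot m\bigr|<\alpha^2(1-\alpha^2). \tag{6}
$$

The right-hand side has its maximum, $1/4$, at $\alpha^2=1/2$. For constant $m$ we recover the known condition $8HM<1$ [19].

During inflation $a\dot m=-A/M^2$, so Eq. (6) implies $HM<1/8+A/M^2$. If $HM\ge1/8$, then $A/M^2\le64AH^2$. In all cases, therefore,

$$
M_f\equiv M(t_f)<\frac{1+512AH_f^2}{8H_f}. \tag{7}
$$

In the benchmark $512AH_f^2\simeq3\times10^{-12}$, and Eq. (7) gives $M_f<6.74$ g. The limiting black hole of Ref. [6] has $H_fM_f\simeq19.7$ and no untrapped region at the end of inflation.

## 4 Exact evolution of the gravitational mass

### 4.1 The runaway threshold for constant $m_0$

We first solve Eq. (4) in the benchmark radiation era, with $M_f=m_0a_f$ as in Ref. [6]. Set $A=0$ for the moment, and define $q=\kappa M/t$ and $z=(8\kappa m_0a/t)^{1/2}\propto t^{-1/4}$. The equation becomes

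$$
-\frac z4\frac{dq}{dz}=q^2-q+\frac{z^2}{16}.
$$

Let $C_n$ be a linear combination of the Bessel functions $J_n$ and $Y_n$, with coefficients independent of $n$. The identities $C_1'=C_1/z-C_2$ and $C_2'=C_1-2C_2/z$ show that $q=zC_1/(4C_2)$ is a solution. Using $C_0+C_2=2C_1/z$, we find

$$
M=m_0a\left[1+\frac{C_0(z)}{C_2(z)}\right],\qquad C_n=Y_0(z_f)J_n-J_0(z_f)Y_n , \tag{8}
$$

where the coefficients enforce the initial condition.

Let $j=2.404826$ be the first zero of $J_0$. If $z_f\le j$, the solution with $C_n=J_n$ starts at or above $m_0a_f$ and is finite at all later times. It therefore bounds the solution (8).

If $z_f$ is slightly larger than $j$, then $J_0(z_f)<0$ and $C_2\to-\infty$ as $z\to0$. Since $C_2(z_f)=4/(\pi z_f^2)>0$, the function $C_2$ has a zero, and there the mass diverges. By comparison, it also diverges for all larger $m_0$. The threshold is thus

$$
M_f^{\rm crit}=\frac{j^2t_f}{8\kappa}=\frac{4j^2}{81}\frac{c^3t_f}{G}=1062.4\ \mathrm{g},\qquad m_0^{\rm crit}=1.043\times10^{-3}M_\odot . \tag{9}
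$$

The two effects we left out are negligible. For finite $t_{rm}$ the threshold is the root of $C_2(z_{rm})=0$, which shifts it by a relative amount $O(z_{rm}^4)=O(t_f/t_{rm})$. For $A>0$, choose $\eta$ with $\eta(1-\eta)^2\ge2At_f/M_f^3$. Then $A/M^2\le\eta m_0\dot a$ whenever $M\ge(1-\eta)m_0a$. The full solution therefore lies between the solutions (8) with parameters $(1-\eta)m_0$ and $m_0$. Near the threshold one can take $\eta=2\times10^{-16}$.

Equation (9) reproduces the numerical values of Ref. [6]. They do not, however, bound the present mass. The function $1/M$ obeys a regular equation and crosses zero transversally, so $M(t_{rm})\to\infty$ as $m_0$ approaches the exact threshold from below.

### 4.2 The survival window

We now turn to Eq. (3). In terms of $m=M/a$ and $d\tau=dt/a^3$, it reads

$$
\frac{dm}{d\tau}=\beta m^2-\frac{A}{m^2}. \tag{10}
$$

Here $\beta=4\kappa a^4H^2$ is constant in the radiation era, and $\beta=0$ outside it. The equation is thus autonomous in each era.

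Outside the radiation era, $m^3+3A\tau$ is conserved. Inside it, put $m_e=(A/\beta)^{1/4}$. Either $m\equiv m_e$, or

$$
\frac14\ln\left|\frac{m-m_e}{m+m_e}\right|+\frac12\arctan\frac{m}{m_e}-\beta m_e\tau=\text{const}. \tag{11}
$$

These integrals determine the value $m(t_f)=\Psi(x)$ that leads to a present mass $x$.

A simple estimate of $\Psi$ will be useful. Since $\ddot a=-aH^2$ in the radiation era,

$$
\frac1{M_c}\equiv\int\beta\,d\tau=4\kappa(\dot a_r-\dot a_{rm}). \tag{12}
$$

For $A=0$ we have $\Psi(x)=xM_c/(x+M_c)$. Going backward in $\tau$, the variable $X=m^3$ changes at the rate $-3\beta X^{4/3}+3A$. Its difference from the $A=0$ solution is therefore nonnegative and grows at a rate of at most $3A$. Thus

$$
\frac{\Psi(x)^3}{M_c^3}=\left(\frac{x}{x+M_c}\right)^3+\theta(x)\,\delta,\qquad 0\le\theta\le1,\qquad \delta=\frac{3A}{M_c^3}\int_{t_f}^{t_0}\frac{dt}{a^3}. \tag{13}
$$

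This estimate remains valid if the evaporation coefficient decreases at large masses, as it does in Ref. [6]. In the benchmark, $M_c=7.21\times10^{-4}M_\odot$, $a_fM_c=734.8$ g and $\delta=1.1\times10^{-15}$.

The function $\Psi$ is continuous, strictly increasing and bounded. Black holes with $m(t_f)\le\Psi(0)$ evaporate by $t_0$, and those with $m(t_f)\ge\Psi(\infty)$ run away. We say that a black hole *survives* if it does neither.

During inflation the first integral gives

$$
M_f^3=e^{3N}\,(M_i^3-M_*^3),\qquad M_*^3=3A\int_{t_i}^{t_f}\left(\frac{a_i}{a}\right)^3dt . \tag{14}
$$

We conclude that a black hole survives if and only if

$$
a_i^3\,\Psi(0)^3<M_i^3-M_*^3<a_i^3\,\Psi(\infty)^3 . \tag{15}
$$

At the onset of benchmark inflation, $M_*\simeq(A/H)^{1/3}=1.01\times10^{-3}$ g, or about 46 Planck masses. The relative width of the window is

$$
\frac{\Delta M_i}{M_*}\simeq\frac13\left(\frac{a_fM_c}{M_*}\right)^3e^{-3N}\simeq6\times10^{-74}. \tag{16}
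$$

### 4.3 The maximum present mass

Equation (13) implies $1/M(t_0)\ge a_f/M_f-1/M_c$. We combine this with Eq. (7), dropping the small terms $512AH_f^2$ and $\dot a_{rm}$. Whenever the denominator is positive, we obtain

$$
M(t_0)<M_{\max}=\frac{c^3}{G\,(8\dot a_f-4\kappa\dot a_r)} . \tag{17}
$$

In the benchmark, $M_{\max}=1.33\times10^{28}\ \mathrm{g}=6.7\times10^{-6}M_\odot$.

The bound also holds for Eq. (4) with $M_f=m_0a_f$. In that case $a\dot m=-A/M^2$ at $t_f$, so Eq. (7) applies. Moreover, the $A=0$ solution of Eq. (3) with the same $M_f$ satisfies $HM\ge m_0\dot a$, so it bounds the solution of Eq. (4) from above.

To see that the bound is sharp in the benchmark, take a solution of Eq. (3) with $8H_fM_f=1-10^{-10}$. During inflation $\dot a$ increases and $H_f\le H\le H(0)$, so Eq. (14) gives

$$
(HM)^3\le(H_fM_f)^3+\frac{AH(0)^3}{H_f}<\frac1{8^3}.
$$

Also $M^3\ge A/H(0)$, since a lighter black hole would only lose mass during inflation. Hence $A/M^2<10^{-4}$. After inflation, $HM\le\dot a_rM_{\max}<10^{-3}$ and $|a\dot m|<10^{-4}$. Condition (6) therefore holds at all times with $\alpha^2=1/2$. By Eq. (13), the present mass equals $M_{\max}$ to better than one part in $10^8$.

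## 5 An upper limit on the survival probability

The window (16) is far narrower than the energy of one Hawking quantum. The mean equation therefore cannot decide whether a tuned black hole survives. We now keep the discreteness of the emission during inflation, and use Eq. (3) afterwards.

### 5.1 Discrete Hawking emission

We allow a general coupling $M\propto a^k$ with $k>0$. Put $h=kH$ and $b_t=(a(t)/a_i)^k$. The only assumption on inflation is that $0<h_-\le h(t)\le h_+$.

For massless species, quanta are emitted at a rate $\Gamma/M$, with $\Gamma$ constant. Their energy $\omega$ is such that the distribution of $M\omega$ does not depend on $M$ [18]. Each emission lowers $Z=M^2$ by $\xi=2M\omega-\omega^2$. We therefore adopt the following Markov model:

- Between emissions, $\dot Z=2hZ$.
- At rate $\Gamma/\sqrt Z$, the variable $Z$ jumps to $Z-\xi$. The jumps are independent, with a fixed density $p(\xi)$.
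- The black hole has evaporated once $Z\le0$.

Fixing the law of $\xi$ rather than that of $2M\omega$ is a change of relative order $\omega/M$, which is beyond the accuracy of Hawking's calculation. It is the form suggested by the tunnelling factor $e^{-4\pi\xi}$ [20]. Matching the mean loss to Eq. (3) gives $\Gamma\langle\xi\rangle=2A$.

We assume that $p$ is continuous and positive on $(0,\infty)$, has finite mean, and satisfies

$$
K\equiv\sup_{\xi>0}\ \max(1,\xi^{3/2})\,p(\xi)<\infty .
$$

Our object is the probability $P(x)$ that $0<M_f\le x$, given $M_i$. We write $b=b_{t_f}=e^{kN}$.

### 5.2 The time-reversed process

Consider an auxiliary process that runs backward in time. It follows the same flow, but jumps *upward* by $\xi$ at rate $\Gamma/\sqrt Z$. Its generator is

$$
Lf=-2hZf'(Z)+\frac{\Gamma}{\sqrt Z}\int_0^\infty p(\xi)\,[f(Z+\xi)-f(Z)]\,d\xi . \tag{18}
$$

Along this process $y=Z/b_t^2$ never decreases. The jump rate is therefore bounded on finite intervals, and no probability is lost.

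In both processes $y$ is constant between jumps. Take a forward path on $[s,t_f]$ with jumps at $u_1<\dots<u_n$ and values $y_0>\dots>y_n>0$. Given $y_0$, its probability density is

$$
\exp\left(-\int_s^{t_f}\frac{\Gamma\,du}{b_u\sqrt{y(u)}}\right)\prod_{l=1}^n\frac{\Gamma\,b_{u_l}\,p\bigl(b_{u_l}^2(y_{l-1}-y_l)\bigr)}{\sqrt{y_{l-1}}}.
$$

Given $y_n$, the density of the reversed path is the same expression with $\sqrt{y_l}$ in place of $\sqrt{y_{l-1}}$. Hence $\sqrt{y_0}$ times the forward density equals $\sqrt{y_n}$ times the backward density.

Let $U(s,Z)$ be the probability that $0<M_f\le x$, given the value $Z$ at time $s$. Start the backward process at $t_f$ with density $3\sqrt Z/(2x^3)$ on $(0,x^2]$, and let $\nu_s$ be its law at time $s$. We sum the path identity over $n$, integrate, and use $\sqrt y\,dy=b_t^{-3}\sqrt Z\,dZ$. The result is the exact relation

$$
U(s,Z)\,\sqrt Z\,dZ=\frac23\,x^3\left(\frac{b_s}{b}\right)^3\nu_s(dZ). \tag{19}
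$$

We need two moments of $\nu_s$. From Eq. (18),

$$
LZ^{-1/2}\le\bigl(h_++\Gamma\langle\xi^{-1/2}\rangle\bigr)Z^{-1/2}-\Gamma Z^{-1},\qquad LZ=-2hZ+2AZ^{-1/2}. \tag{20}
$$

Fix the starting point of the backward process. By Jensen's inequality, the mean $v$ of $Z^{-1/2}$ obeys $v'\le(h_++\Gamma\langle\xi^{-1/2}\rangle)v-\Gamma v^2$ in backward time. It never exceeds the larger of its starting value and $\langle\xi^{-1/2}\rangle+h_+/\Gamma$. Averaging over the starting point gives

$$
\int Z^{-1/2}\,d\nu_s\le W\equiv\langle\xi^{-1/2}\rangle+\frac{h_+}{\Gamma}+\frac{3}{2x}. \tag{21}
$$

Next, put $\epsilon=x/b$. The backward process starts with $y\le\epsilon^2$. By Eq. (21), the mean increase of $y$ down to time $s$ is at most

$$
2AW\int_s^{t_f}\frac{du}{b_u^{2}}\le \frac{AW}{h_-b_s^2}.
$$

Writing $(\cdot)_+$ for the positive part, we obtain

$$
\int\bigl(Z-\epsilon^2b_s^2\bigr)_+\,d\nu_s\le\frac{AW}{h_-}. \tag{22}
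$$

### 5.3 A bound for every initial mass

Suppose first that $\epsilon\le M_i/2$. A black hole that emits nothing ends with mass $M_ib>x$, so it does not contribute to $P(x)$.

Let $T$ be the time of the first emission, and let $Z_1=M_i^2b_T^2$ be the value of $Z$ just before it. The value just after it has density $p(Z_1-Z)$. Equation (19) then gives

$$
P(x)=\frac23\left(\frac{x}{M_ib}\right)^3\mathbb E\left[\mathbf 1_{T<t_f}\int g_T\,d\nu_T\right],\qquad g_T(Z)=\frac{Z_1^{3/2}\,p(Z_1-Z)}{\sqrt Z}\,\mathbf 1_{Z<Z_1}. \tag{23}
$$

We bound $g_T$ in two ranges.

- If $Z\le Z_1/2$, then $Z_1\le2(Z_1-Z)$, so $g_T\le2\sqrt2\,KZ^{-1/2}$.
- If $Z>Z_1/2$, then $g_T\le\sqrt2\,KZ_1$. Since $\epsilon^2b_T^2\le Z_1/4$, this is at most $4\sqrt2\,K(Z-\epsilon^2b_T^2)$.

Equations (21) and (22) now imply

$$
\int g_T\,d\nu_T\le2\sqrt2\,KW\left(1+\frac{2A}{h_-}\right). \tag{24}
$$

In the remaining case $\epsilon>M_i/2$, we simply have $P(x)\le1<8(\epsilon/M_i)^3$. We have thus proved that, **for all $M_i$, $x$ and $N$,**

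$$
P(x)\le C\left(\frac{x}{M_i}\right)^3e^{-3kN},\qquad C=\max\left\{8,\ 2KW\left(1+\frac{2A}{h_-}\right)\right\}. \tag{25}
$$

The emission spectrum enters only through $C$. As an example, take the geometric-optics Boltzmann form $p=\tfrac12(4\pi)^3\xi^2e^{-4\pi\xi}$, for which $K=8\pi e^{-2}$ and $\langle\xi^{-1/2}\rangle=3\pi/4$. In the benchmark, with $k=1$, survival requires $M_f<735$ g, and $C\simeq3.2\times10^6$. For every $M_i$ above the Planck mass,

$$
P_{\rm surv}\le e^{-3(N-22.4)} . \tag{26}
$$

This is below $10^{-61}$ for a black hole present at the onset of inflation.

A large initial population cannot compensate for this. If the mass density of these black holes at $t_i$ is at most the critical density, their number density is at most $3H^2/8\pi$ in Planck units. The observable universe has comoving radius $\ell\simeq4.4\times10^{28}$ cm. The expected number of survivors inside it is therefore at most

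$$
\tfrac12H(0)^2\,(a_f\ell)^3\,e^{-3N}P_{\rm surv}\le e^{-6(N-46)} . \tag{27}
$$

### 5.4 The mass distribution of the survivors

We now let $t_f\to\infty$, keeping $M_i$, $x$ and the bounds $h_\pm$ fixed. We use the following result of Hairer and Mattingly (Theorem 1.3 of Ref. [21]).

> Let a Markov kernel $Q$ satisfy $QV\le\gamma V+B$ for a function $V\ge0$ and some $\gamma\in(0,1)$. Suppose that $Q(Z,\cdot)\ge\sigma\pi_0$ on the set $\{V\le D\}$, where $\sigma>0$, $\pi_0$ is a probability measure and $D>2B/(1-\gamma)$. Then $Q$ is a strict contraction on probability measures in the total variation distance weighted by $1+\zeta V$. Both $\zeta>0$ and the contraction factor depend only on $\gamma$, $B$, $D$ and $\sigma$.

We apply it to the backward kernels over unit time intervals, with $V=Z+Z^{-1/2}$. In Eq. (20), the term $-\Gamma Z^{-1}$ dominates any multiple of $Z^{-1/2}$ at small $Z$. Hence $LV\le-2h_-V+\text{const}$, which gives the first hypothesis.

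The set $\{V\le D\}$ lies in $[D^{-2},D]$. Starting there, paths with exactly one jump produce a density that is bounded below on $[2D,3D]$, because $p$ is continuous and positive. This gives the second hypothesis. The constants are the same for all unit intervals.

Iterating the contraction shows that, for each $s$, the law $\nu_s$ converges in the weighted distance to a limit $\nu_s^\infty$ that is **independent of $x$**. Since $g_T$ is bounded by a multiple of $V$, the inner integral in Eq. (23) converges. The bound (24) allows us to take the limit inside the expectation. Therefore

$$
\lim_{N\to\infty}e^{3kN}P(x)=c(M_i)\,x^3,\qquad c(M_i)=\frac{2}{3M_i^3}\,\mathbb E\left[\mathbf 1_{T<\infty}\int g_T\,d\nu_T^\infty\right]. \tag{28}
$$

The constant $c(M_i)$ is strictly positive. Indeed, the laws $\nu_{s'}^\infty$ have uniformly bounded $V$-moments, so each gives probability at least $1/2$ to one fixed compact set. For $s'$ large enough, a backward path without jumps carries that set into $(0,Z_1)$ at time $T$. Such paths have positive probability, and $g_T>0$ on $(0,Z_1)$. The exponent in Eq. (25) is thus optimal for every initial mass.

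Equation (28) also says that, conditionally on $M_f$ lying in a fixed bounded interval, $M_f^3$ becomes uniformly distributed. Take $k=1$ and hold the history after inflation fixed. The limiting fraction of survivors with present mass at most $M$ is

$$
F(M)=\frac{\Psi(M)^3-\Psi(0)^3}{\Psi(\infty)^3-\Psi(0)^3}.
$$

Inserting Eq. (13), we find

$$
\left|F(M)-\left(\frac{M}{M+M_c}\right)^3\right|\le\frac{\delta}{1-\delta}. \tag{29}
$$

This law depends neither on $M_i$ nor on the shape of the emission spectrum. Without fluctuations, Eq. (14) gives the same limit for any initial mass density that is continuous and positive at $M_*$. That is the mechanism behind the tail found in Ref. [17]. Here the expansion stretches the tail over the whole surviving population, and the fluctuations produce it even from a single initial mass.

If we keep only the black holes that obey Eq. (17), the distribution becomes $F(M)/F(M_{\max})$, which is close to $(M/M_{\max})^3$ in the benchmark. About 99.9% of these survivors lie within a factor of ten of $M_{\max}$. The fraction below $10^{-11}M_\odot$, the asteroid range considered in Ref. [6], is less than $2\times10^{-9}$.

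## 6 Discussion and conclusions

We have solved the survival problem for coupled black holes present during inflation. The constraints are the following.

- **Runaway threshold.** For the equation of Ref. [6], the critical mass at the end of inflation is $4j^2c^3t_f/(81G)$. Avoiding runaway does not by itself bound the present mass.
- **Maximum mass.** Requiring an untrapped exterior gives Eq. (17). On the benchmark this lowers the limit from $1.043\times10^{-3}M_\odot$ to $6.7\times10^{-6}M_\odot$, and the new limit is sharp.
- **Initial masses.** When the coupling acts on the instantaneous mass, condition (15) is necessary and sufficient for survival in the mean evolution.
- **Survival probability.** With discrete emission, the bound (25) holds for every initial mass, and its exponent cannot be improved.
- **Present masses.** For long inflation, the survivors follow the universal law (29).

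**In summary,** no choice of initial mass gives a coupled black hole an appreciable chance of surviving a long inflation. In the benchmark, the expected number of survivors in the observable universe is below one for black holes present more than 46 e-folds before the end.

These conclusions rest on stated modelling assumptions. We have taken the coupled-mass picture as given, although the black hole interpretation of the constant-$m$ geometry has been questioned [22]. The evaporation and accretion rates are the effective ones of Ref. [6], so accretion of the inflaton and of matter is omitted. The results of Secs. 4.2 and 5 use a coupling proportional to the instantaneous mass and do not apply to Eq. (4). Section 5 also neglects correlations between emitted quanta.

Finally, the value of $M_{\max}$ depends on the transition from inflation to radiation, which is abrupt in the benchmark. If $\kappa\dot a_r\ge2\dot a_f$, condition (7) does not truncate the distribution (29). The bound (25) is independent of this transition and of the accretion rate. They enter the survival probability only through the largest mass allowed at the end of inflation, which changes the prefactor but not the exponent.
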